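# Convergence Rates for the Dirichlet Problem on Rough Domains via the Spectrum of Harmonic Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walk on spheres solves the Laplace equation using only the distance to the boundary, at a cost of about $\varepsilon^{-2}$ for accuracy $\varepsilon$. We ask how far this cost can be reduced on rough domains in dimension $d\ge3$. The answer is governed by an exponent $p$, read from the multifractal spectrum of harmonic measure, which is less than 1 for every thick domain. We construct an estimator that does not need to know $p$. It costs $\varepsilon^{-2p-o(1)}$ for Lipschitz data and $\varepsilon^{-2p/(2-p)-o(1)}$ for electrostatic data. When $p\ge1-1/d$, a lower bound for all randomised algorithms shows that the second exponent is locally minimax. Thus the Monte Carlo rate can be improved by a power on every thick domain, but no single power works for all of them.

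## 1 Introduction

Let $u$ be harmonic in a bounded domain $\Omega\subset\mathbb R^d$, $d\ge3$, with boundary values $g$. The quantity to be computed is
$$u(x_0)=\int g\,\mathrm d\omega,$$
where $\omega$ is harmonic measure with pole $x_0$. We have in mind problems where (i) the boundary is too intricate to mesh, and (ii) it is accessible only through its distance function. The standard tool is walk on spheres (Muller, 1956; Sawhney and Crane, 2020), which averages independent approximate draws from $\omega$. Binder and Braverman (2012) proved that a draw has logarithmic cost whenever the complement of $\Omega$ is thick, in the sense of (A1) below. Accuracy $\varepsilon$ then costs $\varepsilon^{-2}$, up to a logarithm. Our question is whether the exponent 2 can be lowered on these domains, and by how much.

**Main Contribution:** The exponent can always be lowered, and the possible gain is described by
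$$p(\Omega):=\inf\Big\{p>0:\ \sum_D\big(\omega(D)^2\ell_D^{2-d}\big)^p<\infty\Big\}.\tag{1}$$
The sum is over dyadic cubes $D$ of all side lengths $\ell_D\le1$. It is a moment sum of the kind that defines the multifractal spectrum of $\omega$ (Makarov, 1998). To our knowledge, neither a polynomial improvement on all thick domains nor a matching obstruction was previously known.

**Technical Contribution:** We show that $p(\Omega)<1$ on every thick domain. Call $g$ *electrostatic* if it is harmonic near $\partial\Omega$. This covers conductors held at constant potentials, and Green's functions. With $p=p(\Omega)$, and ignoring arbitrarily small changes in the exponents, the root mean square errors at cost $n$ are as follows.

| Method | Data | Error |
|---|---|---|
| Walk on spheres | Lipschitz | $n^{-1/2}$ |
| Our estimator | Lipschitz | $n^{-1/(2p)}$ |
| Our estimator | electrostatic | $n^{1/2-1/p}$ |
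| Lower bound, any randomised method | electrostatic | $n^{1/2-1/p}$ |
| Lower bound, any deterministic method | electrostatic | $n^{1-1/p}$ |

The lower bounds hold over a family of perturbations of the given domain. For Lipschitz domains in $\mathbb R^3$ we have $p=2/3$, so the electrostatic cost falls from $\varepsilon^{-2}$ to $\varepsilon^{-1}$. For complements of Cantor sets, $p$ can be arbitrarily close to 1.

**Relation to Other Acceleration Methods:** Multilevel sampling (Pauli et al., 2015) leaves the exponent 2 unchanged. Quasi-Monte Carlo versions of the walk go back to Mascagni et al. (2004). For planar domains with piecewise analytic boundary, Ho and Owen (2026a) obtain variance $O(n^{-1-1/k})$ for the contribution of walks that stop at step $k$. Since $k$ grows with the required accuracy, this gives no fixed gain. Ho and Owen (2026b) observe variances between $n^{-1.4}$ and $n^{-1.8}$ with Array-RQMC, and note that the best proved rate is $o(1/n)$. Optimal randomised rates are known for integral equations with smooth kernels (Heinrich and Mathé, 1993) and for elliptic equations on a fixed smooth domain (Heinrich, 2006). In those problems the geometry is known in advance.

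Several of our tools are borrowed. Combining deterministic approximation with sampling, and proving lower bounds by averaging over local perturbations, are ideas of Bakhvalov (1959). We use the cubature and recombination scheme of Litterer and Lyons (2012), randomised as in Deville and Tillé (2004). Resampling within cells follows Huber and Kim (1996), and refinement by thresholding is standard in nonlinear approximation (DeVore, 1998). Binder, Braverman and Yampolsky (2007) encoded counting problems in small changes to a planar boundary. The new ingredient is an energy bound on the resampling noise, which allows the right cells to be learned at essentially the cost of using them.

**Outline:** Sec. 2 constructs the estimator and states the results. Sec. 3 treats two classes of domains and Sec. 4 concludes. Proofs are collected in the Supplement.

## 2 Methods

### 2.1 Set-up and Notation

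Let $\Omega$ be open and connected, with closure in $(0,1)^d$. Fix $x_0\in\Omega$ and put $\rho(x):=\operatorname{dist}(x,\partial\Omega)$ for $x\in\mathbb R^d$. An evaluation of $\rho$ or $g$, an elementary real operation and a uniform random number each have unit cost.

Let $W$ be Brownian motion and $T$ its exit time from $\Omega$. Write $Hf(x):=\mathbb E_xf(W_T)$, so that $u=Hg$. Let $G(x,y)$ be the Green function of $-\Delta$ in $\Omega$, extended by zero, and put $G(y):=G(x_0,y)$. We write $\mu(f)$ for $\int f\,\mathrm d\mu$ and $\mathcal H^s_\infty$ for Hausdorff content. The budget is $n\ge2$, and $L:=\lceil\log_2n\rceil$.

Our only geometric assumption is thickness:

- **(A1)** There are $s\in(d-2,d]$ and $c_0>0$ such that $\mathcal H^s_\infty(B(z,r)\setminus\Omega)\ge c_0r^s$ for all $z\in\partial\Omega$ and $0<r<1$.

We call $d,s,c_0,\rho(x_0)$ the *basic constants*. The estimator is tuned using these alone. The notation $\lesssim$ hides factors depending on the basic constants and on the constants of any other assumption in force.

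Cubes are half-open dyadic subcubes of $[0,1)^d$. Rates are stated in terms of the following condition:

- **(A2)** There are $p\ge\frac12$ and $S<\infty$ such that $\#\{D:\omega(D)^2\ell_D^{2-d}>t\}\le St^{-p}$ for all $t>0$.

The sum in Eqn. 1 diverges at $p=\frac12$, and (A2) holds for every $p>p(\Omega)$.

**Lemma 1.** *Under (A1), $p(\Omega)\le d/(d+\eta)$ for some $\eta=\eta(d,s,c_0)>0$.*

Two assumptions on the data are considered:

- **(A3)** $g$ is defined on $\mathbb R^d$, with $|g|\le1$ and $\operatorname{Lip}(g)\le1$.
- **(A4)** There is $A<\infty$ such that $|u-g|\le AG$ on $\Omega\cap\{\rho<1/A\}$.

Electrostatic data satisfy (A4), by the maximum principle in a thin boundary layer.

### 2.2 Partitions

A cube $D$ has centre $c_D$. Put $r_D:=2\sqrt d\,\ell_D$, and let $tB_D$ be the closed ball with centre $c_D$ and radius $tr_D$. Thus $D\subset\frac14B_D$. Call $D$ a *boundary cube* if $\rho(c_D)\le r_D$, and *small* if $20r_D\le\rho(x_0)$.

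Let $\varphi_D$ be a rescaled copy of a fixed $C^2$ bump with values in $[0,1]$, equal to 1 on $8B_D$ and to 0 outside $9B_D$. Define
$$u_D:=H\varphi_D,\qquad a_D:=\omega(\varphi_D)=u_D(x_0),\qquad e_D:=a_D^2\,\ell_D^{2-d}.$$
The number $a_D$ lies between $\omega(D)$ and the total mass of boundedly many neighbouring cubes of the same size. Hence $e_D$ may replace $\omega(D)^2\ell_D^{2-d}$ in Eqn. 1, and in (A2) after enlarging $S$.

**Lemma 2.** *Under (A1) there is $c_1\ge1$, depending only on the basic constants, such that $e_C\le c_1(\ell_C/\ell_D)^{d-2}e_D$ for every subcube $C$ of a small boundary cube $D$.*

A finite set $\mathcal M$ of *marked* cubes defines a partition $\mathcal P(\mathcal M)$. Starting from $[0,1)^d$, split any boundary cube $C$ for which $3B_C$ contains the centre of a marked cube of side at most $\ell_C$. This property passes from a cube to its parent, so every cube that has it is eventually split. The cubes that remain are *leaves*. Let $\mathcal S$ be the set of leaves that are boundary cubes, and put
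$$\mathcal E(f):=\sum_{C\in\mathcal S}\ell_C^{d-2}\big(\operatorname{osc}_{\Omega\cap C}f\big)^2.$$

**Lemma 3.** *Assume (A1,3), and suppose that $\mathcal P(\mathcal M)$ has $O(L)$ levels. Then $\mathcal E(u_D)\lesssim L\ell_D^{d-2}$ for all $D\in\mathcal S$, and $\mathcal E(u-g)\lesssim L^3$.*

### 2.3 Estimation on a Fixed Partition

Fix parameters $\delta,m,K,R$. Take a positive cubature rule of degree $m$ for the uniform distribution on the unit sphere, with $O(m^{d-1})$ nodes; a tabulated product Gauss rule will do. A *sweep* starts from the unit mass $\mu_0$ at $x_0$. For $k=1,\dots,K$ it obtains the probability measure $\mu_k$ from $\mu_{k-1}$ in three steps.

1. **Branch.** Spread each atom at a point $x$ with $\rho(x)\ge\delta$ over the sphere of radius $\rho(x)/4$ about $x$, using a uniformly random rotation of the cubature rule. Other atoms stay in place.
2. **Recombine.** In each leaf outside $\mathcal S$, reduce the number of atoms to at most $N_m:=\binom{m+d}{d}$. Preserve all moments up to degree $m$, and the expected weight of each atom.
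3. **Resample.** Independently in each $C\in\mathcal S$ of positive mass, replace the atoms by $R$ independent draws from their normalised distribution. The draws share the mass of $C$ equally.

To carry out step 2, choose $N_m+1$ atoms with weight vector $w$, and a non-zero null vector $z$ of their moment matrix. Since the entries of $z$ sum to zero, there are maximal $t_+,t_->0$ with $w\pm t_\pm z\ge0$. Move to $w\pm t_\pm z$ with probability $t_\mp/(t_++t_-)$. This removes an atom and can be repeated.

Let $Z_k$ be the sum of the signed changes made by step 3 up to time $k$. Then $Z_K(g)$ is observable and has mean zero. Using it as a control variate gives the estimate
$$I:=\mu_K(g)-Z_K(g).$$

**Lemma 4.** *Assume (A1,3) and fix $b,\beta>0$. There are parameters with $\log(1/\delta),m=O(L)$, $K=O(L^2)$ and $R=O(L^3)$ for which the following holds when $n$ is large. Suppose that $\mathcal P(\mathcal M)$ has at most $bL$ levels, and that $e_D\le\tau$ for all $D\in\mathcal S$, where $\tau\ge n^{-3}$. Then*
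$$\mathbb E\big(\mu_K(\varphi_D)-a_D\big)^2\le\beta\tau\ell_D^{d-2}\qquad(D\in\mathcal S),\tag{2}$$
$$\mathbb E\big(I-u(x_0)\big)^2\lesssim\tau\,\mathcal E(u-g)+n^{-10}.\tag{3}$$

Eqn. 2 says that a sweep is accurate enough to identify the leaves that should be refined next.

### 2.4 Learning the Partition

Put $\lambda:=1/(18c_1)$ and $\tau_i:=2^{-i}$, and choose an integer $q$ with $c_12^{-q}\le\frac12$. Let $\mathcal M_0$ consist of all cubes of side $h$, where $h$ is dyadic and $n^{-1/d}\le h<2n^{-1/d}$. Round $i=0,1,\dots$ proceeds as follows.

1. Run $J$ independent sweeps on $\mathcal P(\mathcal M_i)$, where $J$ is a large multiple of $L$. For each boundary leaf $D$, let $\hat a_D$ be a median of the values $\mu_K(\varphi_D)$.
2. *Select* $D$ if $\hat a_D\ge2(\lambda\tau_i\ell_D^{d-2})^{1/2}$. Form $\mathcal M_{i+1}$ by adding to $\mathcal M_i$ all subcubes of side $2^{-q}\ell_D$ of each selected $D$.
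3. If $|\mathcal M_{i+1}|>2n$ or $i=2L$, stop. Run one fresh sweep on $\mathcal P(\mathcal M_i)$ and return its estimate, denoted $I_n$.

Each round adds at most $q+1$ levels, so all these partitions have at most $bL$ levels for some $b=b(q)$. Sweeps use the parameters of Lemma 4 for this $b$ and for $\beta=\lambda/4$.

### 2.5 Theoretical Results

#### 2.5.1 Upper Bounds

**Theorem 1.** *The estimator $I_n$ has cost $O(nL^{c})$, where $c$ depends only on $d$. Under (A1–3),*
$$\mathbb E\big(I_n-u(x_0)\big)^2\lesssim L^3n^{-1/p}.$$
*Under (A1–4),*
$$\mathbb E\big(I_n-u(x_0)\big)^2\lesssim L\,n^{1-2/p}.$$

By Lemma 1 we may always take $p<1$. Both bounds then improve on the Monte Carlo rate by a power of $n$.

#### 2.5.2 Lower Bounds

For a single known domain the answer could be stored in advance, so a lower bound must concern a family. We use small perforations of $\Omega$.

Let $\mathcal W$ consist of the non-boundary cubes $Q\subset\Omega$ whose parent $\hat Q$ is a small boundary cube. These are disjoint Whitney cubes, and they cover the part of $\Omega$ near $\partial\Omega$. Let $V_Q$ be the closed ball with centre $c_Q$ and radius $\theta\ell_Q$, where $\theta\le\frac14$ is a constant fixed in the proof. Define
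$$\mathcal F(\Omega):=\Big\{\Omega_\sigma:=\Omega\setminus\bigcup_{Q\in\sigma}V_Q\ :\ \sigma\subset\mathcal W\text{ finite}\Big\}.$$
Let $\Gamma(|x|)$ be the fundamental solution of $-\Delta$. As data we take the potential of a point charge, truncated away from the boundary:
$$g_0(x):=\Gamma\big(\max\{|x-x_0|,\rho(x_0)/2\}\big).$$
The quantity to be computed is then the regular part of the Green function at its pole.

**Theorem 2.** *Let $\Omega$ satisfy (A1).*

*(i) If $p>\max\{p(\Omega),1-1/d\}$, then the members of $\mathcal F(\Omega)$, with a fixed multiple of $g_0$ as data, satisfy (A1–4) with common constants.*

*(ii) If $0<p<p(\Omega)$, then there are $c>0$ and infinitely many $n$ with the following property. Every randomised algorithm for the data $g_0$ that makes at most $n$ distance queries has mean square error at least $cn^{1-2/p}$ on some member of $\mathcal F(\Omega)$. Every such deterministic algorithm has error at least $cn^{1-1/p}$ on some member.*

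When $p(\Omega)\ge1-1/d$, the two theorems show that the optimal cost exponent over $\mathcal F(\Omega)$ is exactly
$$\frac{2p(\Omega)}{2-p(\Omega)}.$$

### 2.6 Commentary

**On the Assumptions:** (A1) is the $\alpha$-thickness condition of Binder and Braverman with $\alpha=d-s<2$. It permits fractal and disconnected boundaries, and a boundary of positive volume. No cone, corkscrew or Harnack chain condition is needed.

**On the Results:** The lower bounds allow adaptive queries, unlimited computation and full knowledge of $\Omega$ and $g_0$. Only $\sigma$ is hidden. The condition $p(\Omega)\ge1-1/d$ holds whenever $\omega$ charges a piece of Lipschitz surface (Sec. 3); we do not prove it for every domain. We also do not claim that the rate for general Lipschitz data is optimal.

**On Computation:** The cost in Theorem 1 includes arithmetic and the construction of the partition. Neither the partition nor the signed rule $\mu_K-Z_K$ depends on $g$. The power of $\log n$ is large, and we make no claim about performance at moderate $n$.

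## 3 Examples

Suppose that $\omega(E)>0$ for a set $E$ that meets $O(\ell^{-\kappa})$ cubes of side $\ell$, where $\kappa>d-2$. For $p\ge\frac12$, Hölder's inequality bounds the level-$\ell$ part of the sum in Eqn. 1 from below by a multiple of $\ell^{\kappa(2p-1)-(d-2)p}$. Hence
$$p(\Omega)\ge\frac{\kappa}{2\kappa-d+2}.\tag{4}$$

### 3.1 Lipschitz Domains

On a bounded Lipschitz domain, $\omega$ has a square-integrable density with respect to surface measure (Dahlberg, 1977). By Cauchy–Schwarz, $\sum_{\ell_D=\ell}\omega(D)^2\ell^{2-d}=O(\ell)$. The count in (A2) is therefore at most a multiple of
$$\sum_{\ell\text{ dyadic}}\min\{\ell^{1-d},\ell/t\}=O(t^{-(1-1/d)}).$$
Together with Eqn. 4, this gives $p(\Omega)=1-1/d$. For electrostatic data the root mean square error is $n^{-1/2-1/(d-1)}$, up to logarithms.

### 3.2 Cantor Conductors

Let $\Omega$ be a ball with a self-similar product Cantor set $E$ of dimension $s\in(d-2,d-1)$ removed from its interior. Then $\Omega$ is connected and satisfies (A1). Brownian motion started close to $E$ exits on $E$ with positive probability, by Lemma 5(a) below, so $\omega(E)>0$ by connectedness. Eqn. 4 gives $p(\Omega)\ge s/(2s-d+2)$, which tends to 1 as $s\downarrow d-2$. Theorem 2 now yields:

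**Corollary 1.** *For every $d\ge3$ and $\alpha>0$ there is a family of domains satisfying (A1) with common constants on which, with $n$ distance queries, no randomised algorithm has worst-case mean square error $O(n^{-1-\alpha})$ and no deterministic algorithm has worst-case error $O(n^{-\alpha})$.*

## 4 Conclusion

On every thick domain the Dirichlet problem with Lipschitz data can be solved faster than by independent sampling, although 2 remains the best cost exponent valid for all such domains. For electrostatic data, the spectrum of harmonic measure gives the exact local exponent when $p(\Omega)\ge1-1/d$. Three questions are not addressed here: (i) the optimal exponent for general Lipschitz data on a given rough domain, (ii) reflecting boundary conditions, and (iii) whether simpler schemes, such as Array-RQMC, attain the same rates.

## 5 Supplement

### 5.1 Additional Notation

For the domain $\Omega_\sigma$ we write $T_\sigma,H_\sigma,G_\sigma,\omega_\sigma$. The symbol $\asymp$ denotes a two-sided bound. Dynkin's formula will be used in the form
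$$H\psi-\psi=\int_\Omega G(\cdot,y)\Delta\psi(y)\,\mathrm dy,\qquad\psi\in C^2(\mathbb R^d).\tag{5}$$

### 5.2 Proofs

We begin with standard consequences of thickness. The hitting estimate behind them is due to Bourgain (1987).

**Lemma 5.** *Assume (A1). There is $\eta=\eta(d,s,c_0)\in(0,1)$ for which the following hold. In (b), (d) and (e), $D$ is a boundary cube.*

*(a) $|Hf-f|\lesssim\operatorname{Lip}(f)\rho^\eta$ in $\Omega$.*

*(b) $u_D\gtrsim1$ on $\Omega\cap2B_D$. Also $G(x,y)\lesssim\ell_D^{2-d}u_D(x)$ for $y\in B_D$ and $x\in\Omega\setminus2B_D$.*

*(c) $\sum_{\ell_C=\ell}u_C\lesssim1$ for each $\ell$.*

*(d) For $\psi\in C^2(\mathbb R^d)$,*
$$\sup_{\Omega\cap D}|H\psi-\psi|\lesssim\ell_D^{2-d}\int_\Omega u_D|\Delta\psi|+\ell_D^2\sup_{2B_D}|\Delta\psi|.$$

*(e) If $D$ is small, then*
$$\ell_D^{d-2}\sup_{B_D}G\ \lesssim\ a_D\ \lesssim\ \ell_D^{-2}\int_{9B_D}G\ \lesssim\ \ell_D^{d-2+\eta}.$$

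*Proof.* Since $\Omega$ is bounded, (A1) holds for all $r>0$ after decreasing $c_0$. Let $z\in\partial\Omega$. Frostman's lemma gives a measure $\nu$ on $\overline B(z,r)\setminus\Omega$ of mass $\gtrsim r^s$, with $\nu(B(y,t))\le t^s$ for all $y,t$. Its Green potential in $B(z,2r)$ is continuous and $\lesssim r^{s+2-d}$, because $s>d-2$. It is $\gtrsim r^{s+2-d}$ on $\overline B(z,r)$. By optional stopping, Brownian motion started in $\Omega\cap\overline B(z,r)$ leaves $\Omega$ before leaving $B(z,2r)$ with probability at least some $\gamma>0$.

Iterating over dyadic radii gives $\mathbb P_x(|W_T-x|>t)\lesssim(\rho(x)/t)^\eta$. Integration over $t\le\sqrt d$ proves (a). In particular, every boundary point is regular.

For (b), take $z\in\partial\Omega\cap B_D$ and $r=3r_D$. Then $2B_D\subset\overline B(z,r)$ and $B(z,2r)\subset8B_D$, so $u_D\ge\gamma$ on $\Omega\cap2B_D$. On the boundary of $2B_D$ we have $G(\cdot,y)\lesssim\ell_D^{2-d}$. The maximum principle in $\Omega\setminus2B_D$ gives the second claim.

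Part (c) holds because the bumps at one level have bounded overlap. For (d), split the integral in Eqn. 5 at $2B_D$. Use $G(x,y)\lesssim|x-y|^{2-d}$ inside, and (b) with the symmetry of $G$ outside.

In (e), the ball $9B_D$ is at distance at least $\rho(x_0)/2$ from $x_0$. The first inequality is (b), and the second is Eqn. 5. The third follows from (a), since $G=g_0-Hg_0$ on $\Omega\cap9B_D$. ∎

*Proof of Lemma 1.* Only boundary cubes carry harmonic measure. By Lemma 5(e), $\omega(D)\lesssim\ell_D^{d-2+\eta}$, so
$$\sum_{\ell_D=\ell}\omega(D)^2\ell^{2-d}\lesssim\ell^\eta.$$
There are $\ell^{-d}$ cubes at this level. For $p<1$, Hölder's inequality bounds the sum of $p$th powers by a multiple of $\ell^{\eta p-d(1-p)}$. This is summable over dyadic $\ell$ when $p>d/(d+\eta)$. ∎

*Proof of Lemma 2.* We have $\varphi_C\le\varphi_D$, which settles the case $\ell_C>\ell_D/16$. Otherwise $9B_C\subset B_D$. Eqn. 5 and Lemma 5(e) then give
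$$a_C\lesssim\ell_C^{d-2}\sup_{B_D}G\lesssim(\ell_C/\ell_D)^{d-2}a_D.$$
Square this and multiply by $\ell_C^{2-d}$. ∎

*Proof of Lemma 3.*

**Step #1:** *The partition is graded.* We claim that
$$C,D\in\mathcal S,\quad2B_C\cap9B_D\ne\emptyset\quad\Longrightarrow\quad\ell_C\le8\ell_D.\tag{6}$$
Suppose instead that $\ell_C\ge16\ell_D$. The parent of $D$ was split, so a marked cube of side at most $2\ell_D$ has its centre within $7r_D$ of $c_D$. That centre is within $2r_C+16r_D\le3r_C$ of $c_C$. Then $C$ would have been split, a contradiction.

**Step #2:** *One level at a time.* Let $\psi\in C^2(\mathbb R^d)$ be bounded, so that $|H\psi-\psi|\le2\|\psi\|_\infty$. Combine this with Lemma 5(d), using $\min(a,X+Y)^2\le2aX+2Y^2$ for $a,X,Y\ge0$. Sum over the boundary leaves of side $\ell$ and apply Lemma 5(c). This gives
$$\sum_C\ell^{d-2}\sup_{\Omega\cap C}|H\psi-\psi|^2\lesssim\|\psi\|_\infty\int_\Omega|\Delta\psi|+\ell^{d+2}\sum_C\sup_{2B_C}|\Delta\psi|^2.\tag{7}$$

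**Step #3:** *Bumps.* Take $\psi=\varphi_D$. The first term on the right of Eqn. 7 is $\lesssim\ell_D^{d-2}$. By Eqn. 6, leaves with $2B_C\cap9B_D\ne\emptyset$ exist only if $\ell\le8\ell_D$, and there are then $O((\ell_D/\ell)^d)$ of them. So the second term is $\lesssim\ell^2\ell_D^{d-4}\lesssim\ell_D^{d-2}$.

The oscillation of $\varphi_D$ is $\lesssim\ell/\ell_D$ on these leaves and zero on the others. It therefore also contributes $\lesssim\ell_D^{d-2}$ at this level. Writing $u_D=\varphi_D+(H\varphi_D-\varphi_D)$ and summing over levels proves the first bound.

**Step #4:** *Lipschitz data.* Let $g_{[t]}$ be a mollification of $g$ at scale $t$. Put $\psi_1=g_{[1]}$ and $\psi_t=g_{[t]}-g_{[2t]}$ for dyadic $t<1$. Then
$$g=(g-g_{[\ell]})+\sum_{\ell\le t\le1}\psi_t,$$
where $|g-g_{[\ell]}|\lesssim\ell$, $|\psi_t|\lesssim t$ and $|\Delta\psi_t|\lesssim1/t$. There are at most $\ell^{-d}$ leaves of side $\ell$. Hence the left side of Eqn. 7 is $O(1)$ for each $\psi_t$. The same sum for $g-g_{[\ell]}$ is $O(1)$ by the supremum bound. Minkowski's inequality gives $O(L^2)$ for $g$ at this level, and there are $O(L)$ levels. ∎

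*Proof of Lemma 4.*

**Step #1:** *The mass reaches the boundary.* Let $X_k$ be the walk on spheres with radius $\rho/4$, started at $x_0$ and stopped when $\rho<\delta$. Each step of a sweep is conditionally unbiased, so $\mathbb E\mu_k$ is the law of $X_k$.

The main theorem of Binder and Braverman (2012), in the case $\alpha<2$, states that under (A1) the expected stopping time is $O(\log(1/\delta))$, uniformly in the starting point. By Markov's inequality and the Markov property, $\mathbb P(\rho(X_K)\ge\delta)\le\delta$ when $K$ is a large multiple of $\log^2(1/\delta)$. Jensen's inequality and Lemma 5(a) now give
$$\mathbb E\big[\mu_K(Hf-f)\big]^2\le\mathbb E\big[(Hf-f)(X_K)^2\big]\lesssim\operatorname{Lip}(f)^2(\delta^{2\eta}+\delta).\tag{8}$$
All leaves have side at least $\ell_*:=2^{-bL}$. Choose $\delta=n^{-O(1)}$ so small that Eqn. 8 is at most $n^{-10}\ell_*^{d-2}$ for $f=g$ and for every $f=\varphi_D$, $D\in\mathcal S$.

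**Step #2:** *Branching and recombination nearly preserve harmonic functions.* Let $U$ be harmonic in $\Omega$ with $|U|\le1$. By the spherical harmonic expansion, its degree-$m$ Taylor polynomial at $x\in\Omega$ is harmonic and approximates it on $\overline B(x,\rho(x)/4)$ with error
$$\lesssim\sum_{j>m}j^{d-2}4^{-j}\lesssim2^{-m}.$$
Branching from $x$ preserves the integral of this polynomial. A non-boundary leaf $C$ that holds an atom lies in $\overline B(c_C,\rho(c_C)/4)\subset\Omega$, so the same argument applies to recombination. The total mass is one, and hence
$$\mu_k(U)=U(x_0)+Z_k(U)+O(K2^{-m}).\tag{9}$$
Choose $m=O(L)$ so that the square of the last term is at most $n^{-10}\ell_*^{d-2}$.

**Step #3:** *The resampling noise.* Put
$$Y:=\max_{1\le k\le K}\ \max_{C\in\mathcal S}\ \ell_C^{2-d}\,\mathbb E\big[\mu_k(C)^2\big]<\infty.$$
Resampling in $C$ at time $k$ preserves its mass. The resulting change in the integral of a bounded function $f$ has conditional mean zero and conditional variance at most $\mu_k(C)^2(\operatorname{osc}_{\Omega\cap C}f)^2/R$. These changes are orthogonal across leaves and times. Therefore
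$$\mathbb E\big[Z_k(f)^2\big]\le\frac KR\,Y\,\mathcal E(f).\tag{10}$$

By Lemma 5(b), $\mu_k(D)\lesssim\mu_k(u_D)$ for $D\in\mathcal S$. Apply Eqns. 9 and 10 to $u_D$, and use Lemma 3 and $e_D\le\tau$. This yields
$$Y\lesssim\tau+\frac{KL}R\,Y+n^{-10}.$$
Take $R$ to be a large multiple of $KL$. The middle term can then be absorbed, so $Y\lesssim\tau$, with a constant that does not grow if $R$ is increased.

**Step #4:** *The two errors.* By Eqn. 9,
$$\mu_K(\varphi_D)-a_D=Z_K(u_D)-\mu_K(u_D-\varphi_D)+O(K2^{-m}),$$
$$I-u(x_0)=Z_K(u-g)-\mu_K(u-g)+O(K2^{-m}).$$
The first line has mean square $\lesssim(\tau KL/R+n^{-10})\ell_D^{d-2}$. This gives Eqn. 2 when $R/(KL)$ is a sufficiently large constant and $n$ is large. The second line, with Eqns. 8 and 10, gives Eqn. 3. ∎

*Proof of Theorem 1.*

**Step #1:** *Cost.* A marked cube causes $O(1)$ splits at each level. Every partition used therefore has $O(nL)$ leaves and can be built at cost $nL^{O(1)}$. After each iteration of a sweep, a leaf holds at most $\max(N_m,R)$ atoms. Creating, locating or removing an atom costs $L^{O(1)}$, and each atom lies in the supports of $O(L)$ bumps. There are $O(L^2)$ sweeps of $K$ iterations each. This proves the cost bound.

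Always $|I_n|\le1+2K$, so for the error bounds we may assume that $n$ is large. All boundary leaves then have side less than $h$ and are small.

**Step #2:** *An invariant.* We show that, outside an event of probability $n^{-10}$, all boundary leaves in each round $i$ satisfy $e_D\le\tau_i$. For $i=0$ this follows from Lemma 5(e).

Suppose it holds in round $i$, and condition on the earlier rounds. Note that $\tau_i\ge4^{-L}\ge n^{-3}$. By Eqn. 2 and Chebyshev's inequality, one sweep estimates $a_D$ to within $(\lambda\tau_i\ell_D^{d-2})^{1/2}$ with probability at least $\frac34$. By Hoeffding's inequality and a union bound, all the medians have this accuracy except with probability $n^{-11}$, provided $J/L$ is large enough.

On that event, selected leaves have $e_D\ge\lambda\tau_i$ and unselected leaves have $e_D\le9\lambda\tau_i$. Each new boundary leaf $C$ lies in an old boundary leaf $D$. Apply Lemma 2:

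- If $D$ was not selected, then $e_C\le9c_1\lambda\tau_i=\tau_{i+1}$.
- If $D$ was selected, then $\ell_C\le2^{-q}\ell_D$, so $e_C\le c_12^{-q}\tau_i\le\tau_{i+1}$.

A union bound over the at most $2L+1$ rounds proves the invariant.

**Step #3:** *The final threshold.* On the same event, (A2) bounds the number of leaves selected in round $j$ by $O(\tau_j^{-p})$. Since $|\mathcal M_0|\le n$, we get $|\mathcal M_{i+1}|\le n+O(\tau_i^{-p})$. If the procedure stops because $|\mathcal M_{i+1}|>2n$, then $\tau_i\lesssim n^{-1/p}$. If it stops at $i=2L$, then $\tau_i\le n^{-2}\le n^{-1/p}$.

**Step #4:** *The error.* The exceptional event contributes $O(K^2n^{-10})$. Otherwise, apply Eqn. 3 to the final sweep, conditionally on its partition. With Lemma 3 this gives the first bound.

Under (A4), the boundary leaves lie in $\{\rho<1/A\}$ for large $n$. By Lemma 5(e),
$$\mathcal E(u-g)\lesssim\sum_{C\in\mathcal S}\ell_C^{d-2}\sup_CG^2\lesssim\sum_{C\in\mathcal S}e_C\lesssim nL\tau_i.$$
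Eqn. 3 now gives the second bound. ∎

*Proof of Theorem 2.* For $Q\in\mathcal W$ put $w_Q:=\ell_Q^{d-2}G(c_Q)^2$. We have $\rho\asymp\ell_Q$ on $Q$ and $B_Q\subset\Omega\setminus\{x_0\}$. Harnack's inequality gives $G\asymp G(c_Q)$ on $\frac12B_Q$. By Lemma 5(e), $w_Q\lesssim e_{\hat Q}\lesssim\ell_Q$.

Steps #1–4 prove (ii), and Step #5 proves (i).

**Step #1:** *Many cubes have the same size and weight.* For all but finitely many boundary cubes $D$, Lemma 5(e) and Cauchy–Schwarz give
$$e_D\lesssim\ell_D^{-2}\int_{9B_D}G^2\lesssim\sum_{Q\in\mathcal W:\ Q\cap9B_D\ne\emptyset}(\ell_Q/\ell_D)^2w_Q.$$
Here $\ell_Q\lesssim\ell_D$, and each $Q$ occurs for $O(1)$ cubes $D$ at each level. Choose $p'$ with $p<p'<p(\Omega)<1$. Subadditivity of $x\mapsto x^{p'}$ shows that convergence of $\sum_Qw_Q^{p'}$ would imply convergence in Eqn. 1 at $p'$. Hence $\sum_Qw_Q^{p'}=\infty$.

Group the cubes according to $\ell_Q=2^{-j}$ and $w_Q\in(2^{-i-1},2^{-i}]$. Non-empty groups have $j\le i+O(1)$. If all but finitely many groups had fewer than $2^{ip}$ members, the last series would converge. So there are groups $\mathcal A$ of arbitrarily large size $N$, with a common side $\ell$, such that
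$$w_Q\in(t/2,t]\quad(Q\in\mathcal A),\qquad t\ge N^{-1/p}.$$
Fix such a group. The values $G(c_Q)$, $Q\in\mathcal A$, agree to within a factor $\sqrt2$.

**Step #2:** *The perforations do not screen each other.* Implicit constants in this step are independent of $\theta$. Let $\sigma\subset\mathcal A$, $Q\in\mathcal A\setminus\sigma$ and $x\in V_Q$. For $Q'\in\sigma$ we have $G(\cdot,c_{Q'})\asymp(\theta\ell)^{2-d}$ on $\partial V_{Q'}$. By optional stopping,
$$\mathbb P_x(W\text{ hits }V_{Q'}\text{ before }T)\lesssim(\theta\ell)^{d-2}G(x,c_{Q'}).$$
If $x\notin2B_{\hat Q'}$, the right side is $\lesssim\theta^{d-2}u_{\hat Q'}(x)$ by Lemma 5(b). For each of the $O(1)$ remaining cubes it is $\lesssim\theta^{d-2}$, because $|x-c_{Q'}|\ge\ell/2$. Lemma 5(c) therefore gives $\mathbb P_x(T_\sigma<T)\lesssim\theta^{d-2}$.

By the strong Markov property and the symmetry of Green functions,
$$G(x)-G_\sigma(x)=\mathbb E_x\big[G(W_{T_\sigma});\,T_\sigma<T\big]\lesssim\theta^{d-2}G(c_Q).$$
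Fix $\theta$, depending only on the basic constants, so small that $G_\sigma\ge G/2$ on $V_Q$.

**Step #3:** *Every perforation changes the answer.* Put $F(\sigma):=H_\sigma g_0(x_0)$ and $\sigma':=\sigma\cup\{Q\}$. Since $g_0-H_\sigma g_0=G_\sigma$ on $V_Q$,
$$F(\sigma')-F(\sigma)=\mathbb E_{x_0}\big[G_\sigma(W_{T_{\sigma'}});\,T_{\sigma'}<T_\sigma\big].$$
We have $G_\sigma(\cdot,c_Q)\lesssim\ell^{2-d}$ on $\partial V_Q$. Optional stopping gives $\mathbb P_{x_0}(T_{\sigma'}<T_\sigma)\gtrsim\ell^{d-2}G_\sigma(c_Q)$. With Step #2, it follows that
$$F(\sigma\cup\{Q\})-F(\sigma)\gtrsim w_Q\ge t/2\qquad(\sigma\subset\mathcal A,\ Q\in\mathcal A\setminus\sigma).\tag{11}$$

**Step #4:** *A query reveals little.* Let $n=\lfloor N/4\rfloor$, and include each $Q\in\mathcal A$ in $\sigma$ independently with probability $\frac12$. A query at $x$ returns
$$\min\Big\{\rho(x),\ \min_{Q\in\sigma}\operatorname{dist}(x,\partial V_Q)\Big\}.$$
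To answer it, inspect the cubes of $\mathcal A$ in increasing order of $\operatorname{dist}(x,\partial V_Q)$, and stop at the first one in $\sigma$. On average this reveals at most two new membership bits. After $n$ queries, the expected number of unrevealed bits is at least $N/2$.

Condition on the algorithm's randomness and on the revealed bits. The output is then fixed, and the other bits are independent and fair. By Eqn. 11, each of them has a first-order Fourier–Walsh coefficient $\gtrsim t$ in the conditional expansion of $F$. Bessel's inequality bounds the conditional variance of $F$ from below by the sum of their squares. The mean square error, averaged over $\sigma$, is therefore $\gtrsim Nt^2\ge N^{1-2/p}$.

For a deterministic algorithm, run it on $\sigma=\mathcal A$. Let $\sigma_0$ contain, for each query, one cube whose sphere is nearest. Then $|\sigma_0|\le n$, and the algorithm receives the same answers on $\Omega_{\sigma_0}$. By Eqn. 11, $F(\mathcal A)-F(\sigma_0)\gtrsim Nt\ge N^{1-1/p}$. This proves (ii).

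**Step #5:** *The family has uniform constants.* At points of $\partial\Omega$, thickness is inherited. Let $z\in\partial V_Q$ with $Q\in\sigma$. If $r\le4\rho(z)$, then $B(z,r)\cap V_Q$ contains a ball of radius $\gtrsim r$. Otherwise $B(z,r)$ contains a ball of radius $r/2$ centred on $\partial\Omega$. So (A1) holds uniformly.

The boundary of $\Omega_\sigma$ is at distance at least $0.9\rho(x_0)$ from $x_0$, and $g_0-H_\sigma g_0=G_\sigma$ outside $B(x_0,\rho(x_0)/2)$. Thus (A3,4) hold uniformly for a fixed multiple of $g_0$.

For (A2) it suffices to bound the sum in Eqn. 1 for $\omega_\sigma$, uniformly in $\sigma$. Cubes above any fixed size contribute $O(1)$. For the other cubes meeting $\partial\Omega_\sigma$, Eqn. 5 gives
$$\omega_\sigma(D)^2\ell_D^{2-d}\lesssim\ell_D^{d-2}\sup_{9B_D}G_\sigma^2.\tag{12}$$
There are two cases.

First, suppose that $D$ meets $\partial\Omega$, or meets some $\partial V_Q$ with $\ell_D\ge\ell_Q/100$. Then $\rho(c_D)\lesssim\ell_D$. The ancestor $D'$ a fixed number of generations above $D$ is a small boundary cube of $\Omega$ with $9B_D\subset B_{D'}$. Since $G_\sigma\le G$, Lemma 5(e) bounds Eqn. 12 by a multiple of $e_{D'}$. Each $D'$ arises $O(1)$ times, and $\sum e_{D'}^p<\infty$ because $p>p(\Omega)$.

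Second, suppose that $D$ meets $\partial V_Q$, with $Q\in\sigma$ and $\ell_D=2^{-j}\ell_Q<\ell_Q/100$. On the annulus $\frac12B_Q\setminus V_Q$, the function $G_\sigma$ is subharmonic, is $\lesssim G(c_Q)$, and vanishes on the inner sphere. Comparison with a radial harmonic function gives $G_\sigma\lesssim2^{-j}G(c_Q)$ on $9B_D$. So Eqn. 12 is $\lesssim2^{-jd}w_Q$. For each $Q$ and $j$ there are $O(2^{j(d-1)})$ such cubes, and their total contribution is
$$\lesssim\sum_Qw_Q^p\sum_{j\ge0}2^{j(d-1-dp)}.$$
This is finite, because $w_Q\lesssim e_{\hat Q}$ and $p>\max\{p(\Omega),1-1/d\}$. ∎

## References

- Bakhvalov, N. S. (1959). On the approximate calculation of multiple integrals. *Vestnik Moskov. Univ.*
- Binder, I. and Braverman, M. (2012). The rate of convergence of the walk on spheres algorithm. *Geom. Funct. Anal.* 22. arXiv:0810.3343.
- Binder, I., Braverman, M. and Yampolsky, M. (2007). On the computational complexity of the Riemann mapping. *Ark. Mat.* 45.
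- Bourgain, J. (1987). On the Hausdorff dimension of harmonic measure in higher dimension. *Invent. Math.* 87.
- Dahlberg, B. (1977). Estimates of harmonic measure. *Arch. Rational Mech. Anal.* 65.
- Deville, J.-C. and Tillé, Y. (2004). Efficient balanced sampling: the cube method. *Biometrika* 91.
- DeVore, R. (1998). Nonlinear approximation. *Acta Numerica* 7.
- Heinrich, S. (2006). The randomized information complexity of elliptic PDE. *J. Complexity* 22.
- Heinrich, S. and Mathé, P. (1993). The Monte Carlo complexity of Fredholm integral equations. *Math. Comp.* 60.
- Ho, V. N. P. and Owen, A. B. (2026a). Randomized quasi-Monte Carlo for walk on spheres. arXiv:2605.08483.
- Ho, V. N. P. and Owen, A. B. (2026b). Walk on spheres and Array-RQMC. arXiv:2605.12844.
- Huber, G. and Kim, S. (1996). Weighted-ensemble Brownian dynamics simulations for protein association reactions. *Biophys. J.* 70.
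- Litterer, C. and Lyons, T. (2012). High order recombination and an application to cubature on Wiener space. *Ann. Appl. Probab.* 22.
- Makarov, N. G. (1998). Fine structure of harmonic measure. *Algebra i Analiz* 10.
- Mascagni, M., Karaivanova, A. and Hwang, C.-O. (2004). Quasi-Monte Carlo methods for elliptic BVPs. In *Monte Carlo and Quasi-Monte Carlo Methods 2002*.
- Muller, M. E. (1956). Some continuous Monte Carlo methods for the Dirichlet problem. *Ann. Math. Statist.* 27.
- Pauli, S., Gantner, R., Arbenz, P. and Adelmann, A. (2015). Multilevel Monte Carlo for the Feynman–Kac formula for the Laplace equation. *BIT* 55.
- Sawhney, R. and Crane, K. (2020). Monte Carlo geometry processing. *ACM Trans. Graph.* 39.
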